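\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qpalg}{\overline{\mathbb{Q}}_p}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

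\title{A short proof of the $p$-adic Integral Geometry Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the formula of Kulkarni and Lerario for the average volume of the intersection of two $p$-adic projective algebraic sets. On small balls, the points where two smooth sets meet at an angle larger than $\eps$ form an isometric copy of the corresponding set for their tangent spaces. This reduces the formula to linear subspaces, with no error term and no Jacobian to compute. Singular points are handled by a short proof of the Serre--Oesterl\'e bound for reductions modulo $p^m$.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of Integral Geometry is to find the expected size of the intersection of two sets, one of which is placed at random. Kulkarni and Lerario \cite{KL} solved it for algebraic subsets of $p$-adic projective space. The purpose of this paper is to prove their theorem by simpler means. We first recall its real model.

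\subsection{Classical Integral Geometry}

For compact submanifolds $A,B\subseteq\RP^n$ of dimensions $a,b$, with $k=a+b-n\geq0$, Poincar\'e's formula states that
\[
\int_{O(n+1)}\frac{\vol_k(A\cap gB)}{\vol_k(\RP^k)}\,dg
=\frac{\vol_a(A)}{\vol_a(\RP^a)}\cdot\frac{\vol_b(B)}{\vol_b(\RP^b)}.
\]
The standard proof \cite{Howard} uses the coarea formula and a Jacobian computation to show that the integral is a universal multiple of $\vol_a(A)\vol_b(B)$. The constant is then read off from a pair of linear subspaces.

\subsection{\texorpdfstring{$p$}{p}-adic Integral Geometry}

Let $n\geq1$. Give $\Qp^{n+1}$ the maximum norm and the Haar measure $\lambda$ with $\lambda(\Zp^{n+1})=1$. Let $S^n$ be the set of vectors of norm one, and $\varphi\colon S^n\to\P^n(\Qp)$ the projection. Projective space carries the measure $\mu=\varphi_*\lambda/(1-p^{-1})$ and the metric $\dist(\varphi(x),\varphi(y))=\norm{x\wedge y}$. Both are invariant under $G=\GL_{n+1}(\Zp)$, whose Haar probability measure we write $dg$.

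All algebraic sets are defined over $\Qp$; they may be singular or reducible. If $A\subseteq\P^n$ has dimension $a$ and $U\subseteq A(\Qp)$ is open and compact, the volume of $U$ is
\begin{equation}\label{eq:vol}
\vol_a(U)=\lim_{m\to\infty}p^{m(n-a)}\,\mu\{x:\dist(x,U)\leq p^{-m}\}.
\end{equation}
The existence of this limit is part of what we prove. For singular sets, transversality is understood stratum by stratum (Section~\ref{sec:strat}).

\begin{theorem}[$p$-adic Integral Geometry Formula, \cite{KL}]\label{thm:main}
Let $A,B\subseteq\P^n$ be algebraic sets of dimensions $a,b$, with $k=a+b-n\geq0$. Then $A\cap gB$ is transversal and of dimension $k$ for almost every $g\in G$. For all open compact subsets $U\subseteq A(\Qp)$ and $V\subseteq B(\Qp)$, in particular for $A(\Qp)$ and $B(\Qp)$ themselves,
\begin{equation}\label{eq:main}
\int_G\frac{\vol_k(U\cap gV)}{\vol_k(\P^k)}\,dg
=\frac{\vol_a(U)}{\vol_a(\P^a)}\cdot\frac{\vol_b(V)}{\vol_b(\P^b)}.
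\end{equation}
\end{theorem}

We know of two earlier proofs. The one in \cite{KL} replaces small pieces of $A$ and $B$ by tangent discs, using Hensel's lemma to compare \emph{finite} intersections. It first treats a subspace of complementary dimension. It then expresses $\vol_k(U\cap gV)$ by slicing with a further random subspace, and repeats the approximation over $G\times G$. In both rounds a neighbourhood of the non-transversal group elements is removed and the resulting error is estimated. The second proof, by B\"urgisser, Kulkarni and Lerario \cite{BKL}, follows \cite{Howard}. It develops volume forms, Sard's lemma and the coarea formula for nonarchimedean manifolds, and gives a more general theorem on homogeneous spaces. Both papers draw on the work of Serre \cite{Serre} and Oesterl\'e \cite{Oesterle} on volumes.

\subsection{The present proof}

We remove no neighbourhood from the group. Instead we discard the \emph{points} of the intersection at which the angle is at most $\eps$. On a small ball, what remains is isometric to its counterpart for the tangent discs, for every $g$ and in every dimension $k$ (Lemma~\ref{lem:exact}). The truncated integral is therefore exactly a constant $c_\eps$ times the product of the volumes, and monotone convergence finishes the proof. The auxiliary slicing, the second round of approximation and the error estimates on the group all disappear, and nothing is integrated on a manifold.

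Besides basic measure theory and the Smith normal form, we use only textbook algebraic geometry: dimension theory, the Jacobian criterion and the degree of the Hilbert polynomial. In particular, we prove what we need from \cite{Serre,Oesterle}.

Several ideas are borrowed. The comparison with tangent discs, the local isometry in Proposition~\ref{prop:flat} and the tiling argument in Lemma~\ref{lem:discs} appear in \cite{KL}. Lemma~\ref{lem:trans} is Kleiman's dimension count \cite{Kleiman}. Lemma~\ref{lem:iso} is a form of the ultrametric inverse function theorem; compare \cite[Theorem 5.8]{Glockner} and the precision lemma of \cite{CRV}. The statements of Section~\ref{sec:volumes} are due to Serre and Oesterl\'e. We know no reference for our proof of Lemma~\ref{lem:count}, but detecting congruences by binomial coefficients is a standard device, used for example in \cite{Wilson}.

\section{Preliminaries}

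\subsection{Notation}\ \medskip

\begin{tabular}{rcl}
$\norm{\cdot}$ &--& The largest $p$-adic absolute value of an entry of a vector or matrix\\
$\Delta_m(x)$ &--& The ball $x+p^m\Zp^{n+1}$, of radius $p^{-m}$\\
$N_m(W)$ &--& The number of balls of radius $p^{-m}$ that meet $W\subseteq\Zp^{n+1}$\\
$\wh U$ &--& The preimage under $\varphi$ of the $\Qp$-points of $U\subseteq\P^n$\\
$S^d$ &--& The preimage under $\varphi$ of a coordinate subspace $\P^d\subseteq\P^n$\\
$\eps$ &--& A real number with $0<\eps<1$
\end{tabular}

\medskip
We use repeatedly that two balls are either nested or disjoint.

\subsection{Projective sets and their stratification}\label{sec:strat}

Let $A$ be an algebraic set of dimension at most $a$. Write $A_a$ for the set of smooth points at which $A$ has dimension $a$. Then $A'=A\setminus A_a$ is algebraic, of dimension less than $a$ (we put $\dim\emptyset=-1$). Repeating this gives $A=A_a\sqcup\dots\sqcup A_0$, where $A_i$ is locally closed and is either empty or smooth of pure dimension $i$. We call $A\cap gB$ \emph{transversal} if each $A_i$ is transversal to each $gB_j$ at all their common points over $\Qpalg$.

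\begin{lemma}\label{lem:trans}
In the setting of Theorem~\ref{thm:main}, for almost every $g\in G$ the intersection $A\cap gB$ is transversal and of dimension $k$, and $(A'\cap gB)\cup(A\cap gB')$ has dimension less than $k$.
\end{lemma}

\begin{proof}
We work over $\Qpalg$. The pairs $(x,H)$ consisting of a point and a hyperplane through it form a homogeneous space of $\GL_{n+1}$, of dimension $2n-1$. Let $C(A_i)$ be the set of pairs such that $x\in A_i$ and $H$ contains the tangent space of $A_i$ at $x$. It is empty or of dimension $i+(n-1-i)=n-1$.

The strata $A_i$ and $gB_j$ fail to be transversal exactly when $\alpha=g\beta$ for some $\alpha\in C(A_i)$ and $\beta\in C(B_j)$. For fixed $\alpha,\beta$ this is a condition of codimension $2n-1$ on $g$. As $2(n-1)<2n-1$, all the bad $g$ lie in the zero set of a nonzero polynomial. Such a set is null for the additive Haar measure on matrices, by Fubini's theorem and induction on the number of variables, and this measure restricts to a multiple of $dg$.

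For every other $g$, each $A_i\cap gB_j$ is empty or of dimension $i+j-n$. This gives both upper bounds. The lower bound $\dim(A\cap gB)\geq k$ is the projective dimension theorem \cite[I.7.2]{Hartshorne}.
\end{proof}

The same proof shows that $A\cap gB$ is almost always empty if $a+b<n$.

\subsection{Measures and metrics}

We work on the sphere, where $G$ acts linearly. For $x,y\in S^n$ and $m\geq1$, we have $\norm{x\wedge y}\leq p^{-m}$ if and only if $y\in\Delta_m(tx)$ for some $t\in\Zp^\times$; to see this, move $x$ to $e_0=(1,0,\dots,0)$. So the neighbourhood in \eqref{eq:vol} pulls back to $N_m(\wh U)$ balls of measure $p^{-m(n+1)}$, and the definition becomes
\begin{equation}\label{eq:volcount}
(1-p^{-1})\vol_a(U)=\lim_{m\to\infty}p^{-m(a+1)}N_m(\wh U).
\end{equation}

Let $\HH^d$ be the $d$-dimensional Hausdorff measure, defined from the sums $\sum(\diam W_i)^d$ over fine countable covers. It is a Borel measure, and isometric sets have the same measure. On $\Zp^d$ it is the Haar probability measure, because a set of diameter $p^{-m}$ lies in a ball of Haar measure $p^{-md}$. Covering by balls of one radius gives
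\begin{equation}\label{eq:liminf}
\HH^d(W)\leq\liminf_{m\to\infty}p^{-md}N_m(W).
\end{equation}

\subsection{An isometric Hensel's lemma}

For a matrix $L$ over $\Qp$ with $c$ rows and $n+1$ columns, put
\[
s(L)=\min\{\norm{wL}:w\in\Qp^c,\ \norm w=1\},
\]
with $s(L)=\infty$ if $c=0$. Call $L$ \emph{orthonormal} if $\norm{wL}=\norm w$ for all $w$. We have $s(L)>0$ exactly when the rows are independent. In that case the Smith normal form shows that $L$ has a right inverse of norm $1/s(L)$, and that $PL$ is orthonormal for some invertible $P$. By the ultrametric inequality, if $\norm{L-M}\leq\eps$ then
\begin{equation}\label{eq:stable}
s(L)>\eps\iff s(M)>\eps,\qquad
L\text{ is orthonormal}\iff M\text{ is orthonormal}.
\end{equation}

A polynomial map $F\colon\Qp^{n+1}\to\Qp^c$ is \emph{$\eps$-close} to $L$ on a ball $\Delta$ of radius $p^{-m}$ if $f=F-L$ satisfies
\[
\norm{f(z)}\leq\eps p^{-m}\quad\text{and}\quad
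\norm{f(z)-f(z')}\leq\eps\norm{z-z'}\qquad\text{for all }z,z'\in\Delta.
\]
The second inequality implies $\norm{dF(z)-L}\leq\eps$ on $\Delta$.

\begin{lemma}\label{lem:iso}
If $F$ is $\eps$-close to $L$ on $\Delta$ and $s(L)>\eps$, then $F^{-1}(0)\cap\Delta$ is isometric to $\ker L\cap\Delta$.
\end{lemma}

\begin{proof}
Take a right inverse $R$ of $L$ with $\norm R<1/\eps$, and put $\Phi(z)=z+Rf(z)$, so that $F=L\circ\Phi$. By the two inequalities above and the ultrametric inequality, $\Phi$ maps $\Delta$ into itself and preserves distances. It therefore permutes the finitely many sub-balls of each radius. Its image is thus dense and compact, hence equal to $\Delta$. So $\Phi$ restricts to the required isometry.
\end{proof}

A \emph{disc} of dimension $d$ and radius $p^{-m}$ is a set $T\cap\Delta_m(x)$, where $T$ is a $d$-dimensional linear subspace, $x\in T\cap S^n$ and $m\geq1$. We can extend $x$ to a basis of $T\cap\Zp^{n+1}$, and then to a basis of $\Zp^{n+1}$. Hence \emph{every such disc is a $G$-translate of $e_0+p^m\Zp^d$.}

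A \emph{smooth cone} of dimension $d$ is a set $X=\wh W$, where $W$ is open in the $\Qp$-points of a smooth locally closed subvariety of $\P^n$ of pure dimension $d-1$. Its tangent space $T_xX$ is a $d$-dimensional linear subspace containing $x$.

\begin{definition}\label{def:flat}
Let $X$ be a smooth cone, $x\in X$ and $m\geq1$. The piece $X\cap\Delta_m(x)$ is \emph{$\eps$-flat} if it is the zero set in $\Delta_m(x)$ of a polynomial map $F$ such that:
\begin{enumerate}
\item $\ker dF(z)=T_zX$ at every point $z$ of the piece;
\item $L=dF(x)$ is orthonormal, and $F$ is $\eps$-close to $L$ on $\Delta_m(x)$.
\end{enumerate}
Its \emph{radius} is $p^{-m}$ and its \emph{tangent disc} is $T_xX\cap\Delta_m(x)$.
\end{definition}

\begin{proposition}\label{prop:flat}
Let $X$ be a smooth cone and $x\in X$. Then $X\cap\Delta_m(x)$ is $\eps$-flat for all large $m$. Every $\eps$-flat piece is isometric to its tangent disc.
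\end{proposition}

\begin{proof}
The Jacobian criterion gives local equations $F$ at $x$ that have independent differentials and satisfy (1). After multiplying $F$ by a constant invertible matrix, $L=dF(x)$ is orthonormal. Since $F(x)=Lx=0$, the polynomial map $F-L$ vanishes to second order at $x$. On $\Delta_m(x)$ its norm is therefore $O(p^{-2m})$ and its Lipschitz constant is $O(p^{-m})$, which gives (2) for large $m$. The last assertion is Lemma~\ref{lem:iso}, as $s(L)\geq1>\eps$.
\end{proof}

\section{Volumes}\label{sec:volumes}

This section identifies \eqref{eq:vol} with a Hausdorff measure, following the statements of \cite{Serre,Oesterle}. The only issue is the contribution of the points near the singular locus.

\subsection{The number of points modulo \texorpdfstring{$p^m$}{p\^{}m}}

\begin{lemma}\label{lem:count}
Let $Z\subseteq\P^n$ be an algebraic set of dimension less than $d$. There is a constant $C$ such that
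\[
N_m\bigl(\wh Z\cap\Delta_\ell(x)\bigr)\leq Cp^{(m-\ell)d}
\qquad\text{for all }x\in\Zp^{n+1}\text{ and }m\geq\ell\geq0.
\]
In particular, $N_m(\wh Z)\leq Cp^{md}$ and $\HH^{d+1}(\wh Z)=0$.
\end{lemma}

\begin{proof}
Put $q=p^{m-\ell}$ and $e(t)=\binom{t-1}{q-1}$. Binomial polynomials map $\Zp$ to $\Zp$, and $t\,e(t)=q\binom tq$. Hence $e(t)\in p\Zp$ for $t\in\Zp\setminus q\Zp$, while $e(0)=\pm1$.

Let $x_1,\dots,x_N\in\wh Z\cap\Delta_\ell(x)$ be distinct modulo $p^m$, and set
\[
P_i(z)=\prod_{\nu=0}^n e\Bigl(\frac{z_\nu-x_{i,\nu}}{p^\ell}\Bigr).
\]
The matrix $(P_i(x_j))$ has entries in $\Zp$ and is congruent to $\pm I$ modulo $p$. So $P_1,\dots,P_N$ are linearly independent as functions on $\wh Z$, and their degrees are at most $(n+1)q$. The Hilbert function $h_Z$ of $Z$ agrees for large arguments with a polynomial of degree $\dim Z<d$ \cite[I.7.5]{Hartshorne}. Therefore
\[
N\leq\sum_{j=0}^{(n+1)q}h_Z(j)\leq Cq^d,
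\]
with $C$ independent of $x,\ell,m$. For the last assertion, take $\ell=0$ and use \eqref{eq:liminf}.
\end{proof}

\subsection{The volume as a measure}

\begin{proposition}\label{prop:vol}
Let $A\subseteq\P^n$ be an algebraic set of dimension $a$, and let $U\subseteq A(\Qp)$ be open and compact. Then the limit \eqref{eq:vol} exists, and
\[
(1-p^{-1})\vol_a(U)=\HH^{a+1}(\wh U)<\infty.
\]
\end{proposition}

\begin{proof}
Put $d=a+1$, fix $\ell\geq1$, and let $\Omega$ be the union of the balls of radius $p^{-\ell}$ that meet $\wh{A'}$. By Lemma~\ref{lem:count} for $A'$, there are $O(p^{\ell(d-1)})$ of them. Applying the same lemma to $A$ in each of these balls gives
\[
p^{-md}N_m(\wh U\cap\Omega)\leq Cp^{-\ell}\qquad(m\geq\ell),
\]
with $C$ independent of $\ell$ and $m$. By \eqref{eq:liminf}, also $\HH^d(\wh U\cap\Omega)\leq Cp^{-\ell}$.

The rest, $\wh U\setminus\Omega$, is a compact smooth cone. By Proposition~\ref{prop:flat}, finitely many disjoint balls cut it into pieces isometric to balls of $\Zp^d$. Thus $p^{-md}N_m(\wh U\setminus\Omega)=\HH^d(\wh U\setminus\Omega)$ for large $m$. Adding the two parts, we see that $\HH^d(\wh U)$ is finite and differs from $p^{-md}N_m(\wh U)$ by at most $Cp^{-\ell}$ for large $m$. Since $\ell$ is arbitrary, \eqref{eq:volcount} gives the result.
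\end{proof}

\section{The \texorpdfstring{$p$}{p}-adic integral geometry formula}

Given linear subspaces $T,T'\subseteq\Qp^{n+1}$, choose orthonormal matrices $L,L'$ with these kernels. We define the \emph{angle} between $T$ and $T'$ as
\[
\theta(T,T')=s\begin{pmatrix}L\\L'\end{pmatrix}.
\]
This is the minimum of $\norm{\xi+\xi'}$ over the linear forms $\xi,\xi'$ that vanish on $T,T'$ respectively and satisfy $\max(\norm\xi,\norm{\xi'})=1$. So the angle is independent of $L$ and $L'$, is $G$-invariant, and is positive exactly when $T+T'=\Qp^{n+1}$. For open subsets $X,Y$ of smooth cones of dimensions $a+1$ and $b+1$, put
\[
X\cap_\eps Y=\{z\in X\cap Y:\theta(T_zX,T_zY)>\eps\},\qquad
I_\eps(X,Y)=\int_G\HH^{k+1}(X\cap_\eps gY)\,dg.
\]
Measurability of the integrand will be checked along the way. We begin with the linear case.

\begin{lemma}\label{lem:discs}
There is a constant $c_\eps$ such that $I_\eps(D,E)=c_\eps\,\HH^{a+1}(D)\,\HH^{b+1}(E)$ for all discs $D,E$ of dimensions $a+1,b+1$ and of equal radius. Moreover,
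\[
\lim_{\eps\to0}c_\eps=\frac{\HH^{k+1}(S^k)}{\HH^{a+1}(S^a)\,\HH^{b+1}(S^b)}.
\]
\end{lemma}

\begin{proof}
Let the radius be $p^{-m}$. The integrand equals $p^{-m(k+1)}$ if $D$ meets $gE$ (a closed condition) and the angle between their spans exceeds $\eps$ (an open condition), and it is zero otherwise. So it is measurable.

The group $G$ is transitive on discs of given dimension and radius, and $dg$ is bi-invariant. Hence $I_\eps(D,E)$ is the same for all pairs of radius $p^{-m}$. Now $S^a$ is a disjoint union of $\HH^{a+1}(S^a)/\HH^{a+1}(D)$ discs of this radius, and likewise for $S^b$. Summing over all pairs gives the first claim, with
\[
c_\eps=\frac{I_\eps(S^a,S^b)}{\HH^{a+1}(S^a)\,\HH^{b+1}(S^b)}.
\]
By Lemma~\ref{lem:trans}, for almost every $g$ the spheres $S^a$ and $gS^b$ meet at a positive angle, in a $G$-translate of $S^k$. So $I_\eps(S^a,S^b)\to\HH^{k+1}(S^k)$ by monotone convergence.
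\end{proof}

The next lemma is the heart of the proof. It makes no genericity assumption on $g$.

\begin{lemma}[Exact linearization]\label{lem:exact}
Let $X_0$ and $Y_0$ be $\eps$-flat pieces of equal radius, with tangent discs $D$ and $E$. Then for every $g\in G$ the sets $X_0\cap_\eps gY_0$ and $D\cap_\eps gE$ are compact and isometric.
\end{lemma}

\begin{proof}
The piece $gY_0$ is $\eps$-flat with tangent disc $gE$, so we may take $g=1$. The two pieces lie in balls of equal radius. If these are disjoint, both sets are empty. Otherwise they are the same ball $\Delta$.

Let $F,L$ and $F',L'$ be as in Definition~\ref{def:flat} for $X_0$ and $Y_0$. Then $\Psi=(F,F')$ is $\eps$-close to $M=\binom{L}{L'}$ on $\Delta$. Let $z\in X_0\cap Y_0$. By \eqref{eq:stable}, the matrices $dF(z)$ and $dF'(z)$ are orthonormal, so the angle at $z$ is $s(d\Psi(z))$. By \eqref{eq:stable} again, it exceeds $\eps$ if and only if $s(M)$ does, and $s(M)$ is the angle between the spans of $D$ and $E$.

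Thus, if $s(M)\leq\eps$, both sets are empty. If $s(M)>\eps$, they are $\Psi^{-1}(0)\cap\Delta$ and $\ker M\cap\Delta$, which are isometric by Lemma~\ref{lem:iso}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is in Lemma~\ref{lem:trans}. For the formula, consider the smooth cones $X=\wh U\setminus\wh{A'}$ and $Y=\wh V\setminus\wh{B'}$, and fix $\eps$.

By Proposition~\ref{prop:flat}, for each $(x,y)\in X\times Y$ we can choose $m$ such that $X\cap\Delta_m(x)$ and $Y\cap\Delta_m(y)$ are both $\eps$-flat. The products $\Delta_m(x)\times\Delta_m(y)$ are balls of $\Zp^{2n+2}$. Keeping the maximal ones, we obtain a countable partition
\[
X\times Y=\bigsqcup_i X_i\times Y_i,
\]
where $X_i$ and $Y_i$ are $\eps$-flat pieces of equal radius. Let $D_i$ and $E_i$ be their tangent discs.

For $z\in X\cap gY$, the pair $(z,g^{-1}z)$ lies in exactly one $X_i\times Y_i$. So $X\cap_\eps gY$ is the disjoint union of the sets $X_i\cap_\eps gY_i$, and Lemma~\ref{lem:exact} gives
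\[
\HH^{k+1}(X\cap_\eps gY)=\sum_i\HH^{k+1}(D_i\cap_\eps gE_i)\qquad\text{for every }g\in G.
\]
In particular the left side is measurable. We integrate, and apply Lemma~\ref{lem:discs}, Proposition~\ref{prop:flat} and the additivity of the product measure:
\begin{equation}\label{eq:truncated}
I_\eps(X,Y)=\sum_iI_\eps(D_i,E_i)
=c_\eps\sum_i\HH^{a+1}(X_i)\,\HH^{b+1}(Y_i)
=c_\eps\,\HH^{a+1}(X)\,\HH^{b+1}(Y).
\end{equation}

Now let $\eps$ decrease to $0$. For almost every $g$, transversality implies that $X\cap_\eps gY$ increases to $X\cap gY$. By monotone convergence and Lemma~\ref{lem:discs}, equation \eqref{eq:truncated} becomes
\[
\int_G\frac{\HH^{k+1}(X\cap gY)}{\HH^{k+1}(S^k)}\,dg
=\frac{\HH^{a+1}(X)}{\HH^{a+1}(S^a)}\cdot\frac{\HH^{b+1}(Y)}{\HH^{b+1}(S^b)}.
\]
By Lemmas~\ref{lem:trans} and~\ref{lem:count}, replacing $X,Y$ by $\wh U,\wh V$ changes neither the right side nor, for almost every $g$, the integrand. Finally, apply Proposition~\ref{prop:vol} to $U$, to $V$, to $U\cap gV\subseteq(A\cap gB)(\Qp)$ and to the three projective subspaces. The factors $1-p^{-1}$ cancel, and we obtain \eqref{eq:main}.
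\end{proof}

\begin{remark}
By \eqref{eq:volcount} and Lemma~\ref{lem:count}, deleting an algebraic subset of smaller dimension does not change the limit \eqref{eq:vol}. In view of Lemma~\ref{lem:trans}, formula \eqref{eq:main} therefore also holds with $U$ and $V$ replaced by their sets of smooth points, as noted in \cite{KL}.
\end{remark}

\end{document}
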